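\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[Conjugate Julia Sets with Different Geometry]{Quadratic Julia Sets with the Same Topological Dynamics and Different Quasisymmetric Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{ques}{Question}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\DD{\mathcal{D}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{abstract}
For semi-hyperbolic polynomials, the topological dynamics on a connected Julia set determines its quasisymmetric geometry.
In this article, we prove that this fails for quadratic polynomials whose cycles are all repelling.
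We construct continuum many such polynomials which are topologically conjugate on their Julia sets, while no two of the Julia sets are quasisymmetrically equivalent, even locally.
As an application of the method, we show that quasisymmetric rigidity on the Julia set fails at a generic point of the boundary of the Mandelbrot set.
\end{abstract}

\maketitle

\section{Background and Main Result}

\subsection{Julia Sets and Rigidity}
We study the quadratic family
$$f_c(z)=z^2+c,\qquad c\in\C.$$
Let $J_c$ be the Julia set of $f_c$, and let $\M$ be the Mandelbrot set.
Two polynomials $f,g$ are \emph{conjugate on their Julia sets} if there is a homeomorphism $h:J(f)\to J(g)$ with $h\circ f=g\circ h$.
A homeomorphism $h$ between planar sets is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
$$|y-z|\le t|y-x|\quad\Longrightarrow\quad |h(y)-h(z)|\le\eta(t)\,|h(y)-h(x)|.$$

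Rigidity theorems upgrade a topological conjugacy to a quasisymmetric or quasiconformal one.
Most of them start with a conjugacy defined on the plane or on a neighborhood of the Julia set.
Such results are due to Yoccoz \cite{Hub} for non-renormalizable quadratic polynomials, to Przytycki and Rohde \cite{PR} for Collet--Eckmann maps, and to Kozlovski and van Strien \cite{KvS} for finitely renormalizable polynomials with only hyperbolic cycles.
Gao and Peng \cite{GP} recently included parabolic cycles.

Rigidity can also be asked of the action on the Julia set alone; compare Roesch \cite{Roe}.
Parabolic points give an obvious obstruction, since $z^2$ and $z^2+1/4$ are conjugate on their Julia sets but not quasisymmetrically.
Excluding indifferent cycles, we arrive at the following form of the problem.

\begin{ques}
Suppose that two polynomials without indifferent cycles are conjugate on their Julia sets.
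Is there a quasisymmetric conjugacy between the Julia sets?
Are the Julia sets at least quasisymmetrically equivalent?
\end{ques}

For semi-hyperbolic maps with connected Julia sets, the theory of Ha\"issinsky and Pilgrim \cite{HP1} gives a positive answer.
Ero\u{g}lu, Rohde and Solomyak \cite{ERS} prove a related result for quadratic dendrites and self-similar sets.
The analogous question on the real line has a positive answer under arbitrary critical recurrence, see \cite{KSvS,CvS}.
There are hyperbolic Julia sets which are homeomorphic but not quasisymmetrically equivalent \cite{HP2}, but the maps in those examples are not conjugate.
We know of no earlier counterexample to either part of the Question.

\subsection{Main Results}
We answer both parts in the negative, already in degree two.
A \emph{dendrite} is a locally connected continuum containing no simple closed curve.
A \emph{small copy} is a tuned copy of $\M$ of period at least $2$.

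\begin{thm}[same dynamics, different geometry]\label{main}
Let $U\subset\C$ be an open set meeting $\partial\M$.
There is a set $\mathcal C\subset U\cap\M$, with the cardinality of the continuum, such that the following holds for all distinct $c,c'\in\mathcal C$.
\begin{enumerate}
\item All cycles of $f_c$ in $\C$ are repelling, $c$ lies in no small copy, and $J_c$ is a dendrite.
\item $f_c$ and $f_{c'}$ are conjugate on their Julia sets.
\item No non-empty open subset of $J_c$ is quasisymmetrically equivalent to an open subset of $J_{c'}$.
\item No conjugacy from $J_c$ to $J_{c'}$ is H\"older continuous.
\end{enumerate}
\end{thm}

The same method shows that the failure of rigidity is typical.

\begin{thm}[generic non-rigidity]\label{generic}
For every $c$ in a dense $G_\delta$ subset of $\partial\M$, there is $c'\in\M$ such that $f_c$ and $f_{c'}$ both satisfy {\rm(1)} and are conjugate on their Julia sets, but no conjugacy between $J_c$ and $J_{c'}$ is quasisymmetric.
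\end{thm}

Our conjugacies change the cyclic order at branch points and do not extend to the plane.
Thus the article does not settle the classical problem of whether rational maps conjugate on the whole sphere are quasiconformally conjugate.

\subsection{Structure of the Article and Strategy of the Proofs}
A parameter in $\M$ has an angled internal address, which consists of periods and rational angles.
Lau and Schleicher \cite{LS,Sch} showed that the numerators of these angles can be changed freely.
This freedom also underlies the homeomorphisms between limbs in \cite{BF,DS}.
We recall it in Section \ref{sec2}.

In Section \ref{sec3}, we single out a class of addresses for which the topological dynamics depends only on the periods.
The symbolic model used there is due to Penrose \cite{Pen} and Bandt and Keller \cite{BK}.

In Section \ref{sec4}, we introduce an invariant which measures how well the branches at a point are separated.
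Let $W'$ be a satellite of a hyperbolic component $W$.
In the $1/k$-limb of $W'$, with $k$ large, the branches at the cycle of $W$ spiral tightly around one another.
In the $\frac{k-1}{2k}$-limb they stay apart.
We choose between these two limbs at infinitely many levels.
Successive approach to parabolic parameters is a familiar device, compare \cite{Sor}.
To exclude all quasisymmetric maps, and not just conjugacies, we mark each level by a number of branches which occurs at no other cycle.

\section{Wakes and Internal Addresses}\label{sec2}

\subsection{Notations}
Let $X$ be a dendrite and $x\in X$.
The components of $X\setminus\{x\}$ are the \emph{branches} at $x$.

Let $\DD$ be the set of $c\in\M$ such that all cycles of $f_c$ in $\C$ are repelling and $J_c$ is locally connected.
For $c\in\DD$, the Julia set is a dendrite and every external ray lands.
The rays landing at $x\in J_c$ cut the plane into finitely many sectors, each containing exactly one branch at $x$ \cite[Chapter 6]{McM}.
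If $x$ has infinite orbit, then at most four rays land at $x$, by the theorem of Thurston and Kiwi \cite{Kiwi}.

\subsection{Wakes and Limbs}
Let $W$ be a hyperbolic component of period $n\ge2$.
Two parameter rays, with angles $t^-<t^+$ of period $n$, land at its root.
The open region which they cut off from $0$ is the \emph{wake} of $W$.
We write $I(W)=(t^-,t^+)$, and say that an angle lies in the wake if it belongs to $I(W)$.
The wake of the main cardioid is understood to contain every parameter and every angle.

For a reduced fraction $p/q\in(0,1)$, let $W_{p/q}$ be the satellite of period $nq$ attached to $W$ at internal angle $p/q$.
Its wake is the \emph{$p/q$-subwake} of $W$.
The part of $\M$ in the closure of this subwake is the \emph{$p/q$-limb}.

\begin{fact}[wakes \cite{DH,Mil1,Hub,Dou}]\label{wakes}
Let $W$ have period $n$.
\begin{itemize}
\item[(W1)] Let $n\ge2$, and let $c\in\M$ lie in the wake of $W$.
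The dynamical rays of angles $t^\pm$ land together, and the critical value lies in the open sector corresponding to $I(W)$.
\item[(W2)] The attracting cycle of $W$ continues analytically through the root of $W_{p/q}$ to the whole $p/q$-subwake, where it is repelling.
We call it the \emph{cycle of $W$}.
For $c\in\M$ in this subwake, exactly $q$ rays land at each of its points.
They are fixed by $f_c^{nq}$, and their closures depend continuously on $c$.
Conversely, for $c\in\M$, every repelling cycle with $q\ge3$ rays at each point arises in this way.
\item[(W3)] The diameter of the $p/q$-limb of $W$ tends to $0$ as $q\to\infty$.
\item[(W4)] If $n\ge2$ and $t^\pm=0.\overline{u^\pm}$ with binary words $u^\pm$ of length $n$, then
$$I(W_{1/2})=\bigl(0.\overline{u^-u^+},\ 0.\overline{u^+u^-}\bigr).$$
\end{itemize}
\end{fact}

\subsection{Angled Internal Addresses}
Let $\xi$ be a parameter in $\M$ or a non-periodic angle.
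Let $W_0$ be the main cardioid.
Given $W_i$, consider the components whose wake contains $\xi$ and is properly contained in the wake of $W_i$.
If there are any, let $W_{i+1}$ be the unique one of least period.
Its wake lies in a subwake of $W_i$, say of angle $p_i/q_i$.
The periods $S_i$ of the $W_i$ increase strictly, and
$$(S_0)_{p_0/q_0}\to(S_1)_{p_1/q_1}\to(S_2)_{p_2/q_2}\to\cdots$$
is the \emph{angled internal address}, or briefly the \emph{address}, of $\xi$.
The address of a hyperbolic component is that of its center.
It is finite, and the address of $W_i$ is the initial segment ending with $S_i$.

The \emph{kneading sequence} $\nu(\theta)=\nu_1\nu_2\cdots$ of a non-periodic angle $\theta\in(0,1)$ has $\nu_m=1$ if $2^{m-1}\theta\in(\theta/2,(\theta+1)/2)$ modulo $1$, and $\nu_m=0$ otherwise.
In particular $\nu_1=1$.

\begin{fact}[internal addresses \cite{LS,Sch}]\label{addresses}
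The following holds.
\begin{itemize}
\item[(A1)] A hyperbolic component is determined by its address.
Replacing each $p_i$ in this address by any integer in $(0,q_i)$ coprime to $q_i$ gives again the address of a hyperbolic component.
\item[(A2)] If $\xi$ lies in the $p/q$-subwake of $W$ and $q\ge3$, then its address begins with the address of $W$, followed by the angle $p/q$.
\item[(A3)] The periods in the address of a non-periodic angle satisfy
$$S_0=1,\qquad S_{i+1}=\min\{m>S_i:\nu_m\ne\nu_{m-S_i}\}.$$
\item[(A4)] If $c$ lies in a small copy of period $n$ and is not its root, then all but finitely many periods in the address of $c$ are divisible by $n$.
\end{itemize}
\end{fact}

Let us recall the reason for (A2).
If $W$ has period $n$ and $q\geq3$, then $I(W_{p/q})$ has length at most $(2^n-1)^2/(2^{qn}-1)<1/(2^n-1)$.
So the subwake contains no wake of period at most $n$.

By (A1) and (A2), for $q\ge3$ the component obtained by appending the angle $p/q$ and the period $nq$ to the address of $W$ is the satellite $W_{p/q}$.
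By (A3), an infinite sequence of periods determines the kneading sequence, and
\begin{equation}\label{step}
S_{i+1}=S_i+1\quad\Longleftrightarrow\quad\nu_{S_i+1}=0.
\end{equation}

\section{Ample Addresses and Topological Models}\label{sec3}

\subsection{Extensions without New Branching}
In this part, we extend an address far enough to leave the small copies met so far, using only the angle $1/2$.

\begin{lem}[dyadic extension]\label{dyadic}
Let $W$ be a hyperbolic component, let $p/q$ have denominator $q\ge3$, and let $j\ge1$.
There is a component $V$ in the $p/q$-subwake of $W$ such that
\begin{enumerate}
\item the address of $V$ begins with that of $W$, followed by the angle $p/q$;
\item all its later angles equal $1/2$;
\item its last $j$ periods are consecutive integers.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be the dyadic angle of least denominator in $I(W_{p/q})$.
By (A2), its address begins as in (1).
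Let $Y$ be any later component of this address.
Then $\theta\in I(Y)\subset I(W_{p/q})$, so $\theta$ is also the dyadic angle of least denominator in $I(Y)$.

Write the endpoints of $I(Y)$ as $0.\overline{u^\pm}$, and let $w$ be the longest common prefix of $u^-$ and $u^+$.
Then $u^-$ begins with $w0$ and $u^+$ begins with $w1$.
Hence $\theta=0.w1$.
By (W4), the endpoints of $I(Y_{1/2})$ also begin with $w0$ and $w1$, and neither is dyadic.
Thus $\theta\in I(Y_{1/2})$, so all later angles in the address of $\theta$ are $1/2$.

The orbit of $\theta$ under doubling ends at $0$.
Therefore $\nu_1=1$ and $\nu_m=0$ for all large $m$.
By (A3) and \eqref{step}, the address of $\theta$ is infinite and its periods are eventually consecutive integers.
Take for $V$ a sufficiently late component of this address.
\end{proof}

\subsection{Realization of Ample Addresses}

\begin{defi}[ample address]
An infinite sequence $(S_i,p_i/q_i)_{i\ge0}$ is an \emph{ample address} if
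\begin{itemize}
\item each initial segment is the address of a hyperbolic component $W_i$;
\item the periods contain arbitrarily long runs of consecutive integers;
\item $q_i\ge3$ and $S_{i+1}=q_iS_i$ for infinitely many $i$.
\end{itemize}
A \emph{variant} is obtained by changing any of the numerators, keeping the denominators and keeping the fractions reduced.
\end{defi}

By (A1), every variant of an ample address is ample.
We need Yoccoz's theorem in the following form.
Here $\alpha$ denotes the fixed point at which the ray of angle $0$ does not land.

\begin{thm}[Yoccoz \cite{Hub,Mil2}]\label{yoccoz}
Suppose that $c\in\M$ lies in no small copy, that all cycles of $f_c$ in $\C$ are repelling, and that the critical orbit is infinite.
Then $J_c$ is locally connected, and the largest diameter of a component of $J_c\setminus f_c^{-m}(\alpha)$ tends to $0$ as $m\to\infty$.
\end{thm}

\begin{prop}[realization]\label{realization}
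Every ample address is the address of some $c\in\M$.
Any such $c$ belongs to $\DD$, lies in no small copy, and has infinite critical orbit.
If the ray of angle $\theta$ lands at the critical value, then $\nu(\theta)$ depends only on the periods $S_i$.
\end{prop}

\begin{proof}
The $p_{i+1}/q_{i+1}$-limb of $W_{i+1}$ is a non-empty compact subset of the $p_i/q_i$-subwake of $W_i$.
So these limbs are nested, and a point of their intersection lies in all the subwakes.
Since $q_i\ge3$ infinitely often, it has the given address by (A2).

Now let $c\in\M$ be any parameter with this address.
If $f_c$ had a non-repelling cycle in $\C$, then $c$ would lie in the closure of a hyperbolic component $V$.
Every wake containing $c$ would contain $V$.
By (A2), the address of $V$ would be infinite, which is impossible.
Hence all cycles are repelling.
The periods contain infinitely many pairs of consecutive integers, so by (A4) $c$ lies in no small copy.

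Suppose that the ray of angle $\theta$ lands at $c$.
Since $c$ is not a periodic point, $\theta$ is not periodic.
By (W1), $\theta$ lies in the $p_i/q_i$-subwake of $W_i$ for every $i$.
By (A2), it has the same address as $c$.
Thus (A3) determines $\nu(\theta)$ from the periods.

By \eqref{step}, this sequence has arbitrarily long blocks of zeros and infinitely many ones.
So it is not eventually periodic, and $\theta$ is irrational.
If the critical orbit were finite, a rational ray would land at $c$.
Hence the critical orbit is infinite, and Theorem \ref{yoccoz} gives $c\in\DD$.
\end{proof}

\subsection{The Symbolic Model}

\begin{prop}[conjugacy of variants]\label{conjugacy}
If $c$ and $c'$ have ample addresses with the same periods, then $f_c$ and $f_{c'}$ are conjugate on their Julia sets.
\end{prop}

\begin{proof}
Write $f=f_c$ and $J=J_c$.
Let $\theta$ be the angle of a ray landing at $c$, and put $\nu=\nu(\theta)$.
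The rays of angles $\theta/2$ and $(\theta+1)/2$ land at $0$.
They divide $J$ into two closed sets $J^1\ni c$ and $J^0=-J^1$, which meet only at $0$.
Each is mapped homeomorphically onto $J$.
Let $g_e:J\to J^e$ be the inverse maps.
The critical orbit does not return to $0$, and $f^{m-1}(c)\in J^{\nu_m}$ for all $m\ge1$.

For $\mathbf e=e_1e_2\cdots\in\Sigma:=\{0,1\}^{\mathbb N}$, put
$$Z(\mathbf e)=\bigcap_m g_{e_1}\circ\cdots\circ g_{e_m}(J)=\{z\in J:f^{m-1}(z)\in J^{e_m}\text{ for all }m\}.$$
This is a continuum on which every iterate of $f$ is injective.
If it were not a point, it would contain an arc, since $J$ is a dendrite.
By Theorem \ref{yoccoz}, every arc in $J$ contains two distinct iterated preimages of $\alpha$.
Some iterate of $f$ identifies them, a contradiction.

Thus $Z(\mathbf e)=\{\pi(\mathbf e)\}$, where $\pi:\Sigma\to J$ is a continuous surjection which semiconjugates the shift to $f$.
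A point whose orbit avoids $0$ has exactly one preimage under $\pi$.
Any other point visits $0$ exactly once, and its preimages are $w0\nu$ and $w1\nu$ for some finite word $w$.
Conversely, $\pi(w0\nu)=\pi(w1\nu)$ for every $w$, because $\pi(\nu)=c$ and $g_0(c)=g_1(c)=0$.

Therefore $f|_J$ is conjugate to the shift on the quotient of $\Sigma$ by the identifications $w0\nu\sim w1\nu$.
By Proposition \ref{realization}, this quotient is the same for $c'$.
\end{proof}

\begin{lem}[branch points]\label{branch}
Let $c$ have an ample address.
\begin{enumerate}
\item The cycles with at least three branches at each point are exactly the cycles of those $W_i$ for which $q_i\ge3$.
The cycle of $W_i$ has period $S_i$ and $q_i$ branches at each point.
\item A point with at least five branches is mapped to a periodic point by an iterate which is conformal near it.
\end{enumerate}
\end{lem}

\begin{proof}
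Statement (1) follows from (W2) and (A2).
A point with at least five branches is the landing point of at least five rays, so its orbit is finite.
This orbit avoids $0$, since the critical orbit is infinite.
This proves (2).
\end{proof}

\section{Geometry of Branch Points}\label{sec4}

\subsection{Separation of Branches}

\begin{defi}[separation]
Let $X\subset\C$ be a dendrite and $x\in X$.
For $y\in X\setminus\{x\}$, let $B(y)$ be the branch at $x$ containing $y$.
The \emph{separation} of $X$ at $x$ is
$$\sigma(X,x)=\limsup_{y\to x}\frac{\dist(y,X\setminus B(y))}{|y-x|}\in[0,1].$$
\end{defi}

\begin{lem}[invariance of separation]\label{invariance}
Let $h$ be a homeomorphism from an open subset of a planar dendrite $X$ onto an open subset of a planar dendrite $X'$, and let $x$ be in its domain.
\begin{enumerate}
\item The points $x$ and $h(x)$ have the same number of branches.
\item If $h$ is quasisymmetric, there are $C,s>0$, independent of $x$ in a given connected open part of the domain, such that
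$$\sigma(X',h(x))\le C\,\sigma(X,x)^s.$$
\item If $h$ is the restriction of a conformal map, then $\sigma(X',h(x))=\sigma(X,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be a connected open neighborhood of $x$ in the domain.
It contains the unique arc of $X$ joining any two of its points.
Two points lie in the same branch at $x$ if and only if this arc misses $x$.
So the components of $O\setminus\{x\}$ are the intersections of $O$ with the branches.
The same is true of $h(O)$, and (1) follows.

Let $t>\sigma(X,x)$.
For every $y$ close to $x$, there is $z\in X\setminus B(y)$ with $|y-z|\le t|y-x|$.
If $y$ is close enough, then $z\in O$, and $h(z)$ is not in the branch of $h(y)$ at $h(x)$.
If $h$ is $\eta$-quasisymmetric on $O$, this gives $\sigma(X',h(x))\le\eta(t)$.
Since $O$ is connected, we may take $\eta(t)=C\max(t^s,t^{1/s})$ with $0<s\le1$ by \cite[Chapter 11]{Hei}.
Letting $t$ decrease to $\sigma(X,x)\le1$ proves (2).

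A conformal map changes the ratio $|y-z|/|y-x|$ by a factor tending to $1$ as $y,z\to x$.
Applying the argument above to $h$ and $h^{-1}$ proves (3).
\end{proof}

In particular, separation is constant along a repelling cycle and on those of its iterated preimages which are not precritical.

\subsection{Spiraling near a Satellite Root}
In the next two lemmas, $W$ has period $n$, and $W'=W_{p/q}$ has denominator $q\ge3$ and root $r$.
For $c$ in the wake of $W'$, let $x(c)$ be a point of the cycle of $W$, chosen holomorphically, and let $\lambda(c)$ be the multiplier of this cycle.
Put $F_c=f_c^{nq}$ and $\mu=\mu(c)=\lambda(c)^q$.
Let $\psi_c:\C\to\C$ be the linearizing map, so that
$$\psi_c(0)=x(c),\qquad\psi_c'(0)=1,\qquad F_c(\psi_c(w))=\psi_c(\mu w).$$
It depends holomorphically on $c$.

\begin{lem}[tight spirals]\label{tight}
As $c\to r$ within the intersection of $\DD$ and the wake of $W'$, we have $\log|\lambda(c)|\to0$ and $\sigma(J_c,x(c))\to0$.
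\end{lem}

\begin{proof}
By (W2), $\lambda(c)\to e^{2\pi ip/q}$.
This gives the first assertion.
Write $\mu=e^{\ell}$ with $\ell=a+ib\to0$ and $a>0$.

We first show that $b\ne0$ and $a/|b|\to0$, by the usual fixed point index computation \cite[\S12]{Mil3}.
Take a small disk $D$ about $x(r)$ whose closure contains no other fixed point of $F_r$.
For $c$ near $r$, the number of fixed points of $F_c$ in $D$, counted with multiplicity, is constant.
Moreover, the integral
$$\frac1{2\pi i}\oint_{\partial D}\frac{dz}{z-F_c(z)}$$
is bounded.
For $c\in\DD$ all these fixed points are repelling, and the integral is the sum of the numbers $1/(1-\rho)$ over their multipliers $\rho$.
Each term has real part less than $1/2$.
Hence $\Re\frac1{1-\mu}$ is bounded below.
Since $\frac1{1-e^\ell}+\frac1\ell$ is bounded near $0$, there is $C_1>0$ such that
$$\frac a{a^2+b^2}=\Re\frac1\ell\le C_1.$$
For $c$ close to $r$ we have $C_1a\le1/2$, and so $0<a\le2C_1b^2$.
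This proves the claim.
Consequently
$$\kappa:=|b|+2a+\frac{2\pi a}{|b|}\longrightarrow0.$$

Now fix $c$.
The map $F_c$ preserves orientation near $x(c)$ and fixes each ray landing there.
Its local inverse therefore preserves each branch near $x(c)$.
So for each of the $q$ branches $B$, we can choose $w_B\ne0$ with
$$\psi_c(\mu^{-m}w_B)\in B\qquad\text{for all }m\ge0.$$
Let $y=\psi_c(w)\in J_c$ with $w\ne0$ small, and let $B$ be a branch not containing $y$.
Write $w_B/w=e^{u+iv}$, where $u>0$.
Among the integers $m$ with
$$\lceil u/a\rceil\le m\le\lceil u/a\rceil+\lceil2\pi/|b|\rceil,$$
there is one for which $v-mb$ is within $|b|$ of $2\pi\Z$.
It also satisfies $|u-ma|\le2a+2\pi a/|b|$.
Thus
$$|\mu^{-m}w_B-w|\le(e^\kappa-1)|w|.$$
Since $\psi_c$ is conformal at $0$, letting $w\to0$ gives $\sigma(J_c,x(c))\le e^\kappa-1$.
\end{proof}

\subsection{Separation away from the Root}

\begin{lem}[uniform separation]\label{loose}
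Let $Q\subset\M$ be a compact subset of the wake of $W'$.
There is $\delta>0$ such that $\log|\lambda(c)|\ge\delta$ and $\sigma(J_c,x(c))\ge\delta$ for all $c\in Q\cap\DD$.
\end{lem}

\begin{proof}
The first bound follows from compactness.
It suffices to prove the second in a neighborhood of each $c_0\in Q$.
Let $\Gamma_c$ be the union of $x(c)$ and the $q$ rays landing there.
Then $F_c(\Gamma_c)=\Gamma_c$.

Choose $w_0\ne0$ close to $0$ such that $\psi_{c_0}(w_0)$ is a repelling periodic point different from $x(c_0)$.
This point is not on $\Gamma_{c_0}$.
For $c$ near $c_0$, its continuation has the form $\psi_c(w(c))\in J_c$, with $w(c)$ continuous and $w(c_0)=w_0$.
By the continuity in (W2), there is $\delta>0$ such that, for all $c\in Q$ near $c_0$, the disk
$$\Delta_c=\{w:|w-w(c)|<\delta|w(c)|\}$$
satisfies $\psi_c(\Delta_c)\cap\Gamma_c=\emptyset$.

The set $\psi_c(\mu^{-m}\Delta_c)$ is connected, and $F_c^m$ maps it onto $\psi_c(\Delta_c)$.
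So it also misses $\Gamma_c$ and lies in a single sector.
If $c\in\DD$, its intersection with $J_c$ therefore lies in the branch containing $y_m=\psi_c(\mu^{-m}w(c))$.
As $\psi_c$ is conformal at $0$, we get
$$\dist(y_m,J_c\setminus B(y_m))\ge(\delta-o(1))\,|y_m-x(c)|\qquad(m\to\infty).$$
Hence $\sigma(J_c,x(c))\ge\delta$.
\end{proof}

Combining the two lemmas, we can compare limbs with the same denominator.

\begin{prop}[two kinds of limbs]\label{limbs}
For each $N\ge3$ there is $\delta_N\in(0,1/2]$, and for each $\varepsilon>0$ there is an integer $k(N,\varepsilon)\ge5$, with the following property.
Let $W'=W_{p/q}$ be any satellite of period $N$ with $q\ge3$, let $k\ge k(N,\varepsilon)$ be odd, and let $c\in\DD$.
Denote by $x$ a point of the cycle of $W$ and by $\lambda$ its multiplier.
\begin{enumerate}
\item If $c$ is in the $\frac1k$-limb of $W'$, then $\sigma(J_c,x)\le\varepsilon$ and $\log|\lambda|\le\varepsilon$.
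\item If $c$ is in the $\frac{k-1}{2k}$-limb of $W'$, then $\sigma(J_c,x)\ge\delta_N$ and $\log|\lambda|\ge\delta_N$.
\end{enumerate}
\end{prop}

\begin{proof}
There are finitely many components of period $N$, so we may fix $W'$.
By (W3), its $1/k$-limbs converge to its root.
Thus (1) follows from Lemma \ref{tight}.

For odd $k$, the fraction $\frac{(k-1)/2}{k}$ is reduced and has denominator $k$.
By (W3), the corresponding limbs converge to the point of $\partial W'$ of internal angle $1/2$.
This point lies in the open wake of $W'$.
Let $Q$ be the intersection of $\M$ with a small closed disk about it.
Lemma \ref{loose} gives (2), with a constant independent of $\varepsilon$ and $k$.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Construction of the address.}
Parabolic parameters are dense in $\partial\M$, so $U$ meets the boundary of a hyperbolic component $V_1$.
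By (W3), $V_1$ has a $P_1/Q_1$-limb contained in $U$, where $Q_1\ge5$ exceeds every denominator in the address of $V_1$.

Suppose that $V_j$ and $P_j/Q_j$ have been chosen.
Let $V_j'$ be the $P_j/Q_j$-satellite of $V_j$, and let $N_j$ be its period.
Put
$$d_j=\delta_{N_j},\qquad\varepsilon_j=d_j^{\,j}.$$
Choose an odd integer $k_j>Q_j$ with $k_j\ge k(N_j,\varepsilon_j)$.
Apply Lemma \ref{dyadic} to $V_j'$, the angle $1/k_j$ and the integer $j$, and call the resulting component $V_{j+1}$.
Set $Q_{j+1}=k_j+1$ and $P_{j+1}=1$.

The addresses of the $V_j$ extend one another, and their union is an ample address.
After the address of $V_1$, its denominators other than $2$ are
$$Q_1<k_1<Q_2<k_2<\cdots.$$
In particular, each $Q_j$ occurs exactly once in the whole address.

For $\omega\in\{0,1\}^{\mathbb N}$, form the variant in which $1/k_j$ is replaced by $\frac{k_j-1}{2k_j}$ whenever $\omega_j=1$.
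Let $c(\omega)$ be a parameter with this address.
It lies in the chosen limb of $V_1$, and hence in $U$.
Different sequences give different parameters.
Propositions \ref{realization} and \ref{conjugacy} give (1) and (2).

Take continuum many binary sequences $\tau$, any two of which differ at infinitely many places.
Let $\mathcal C$ consist of the parameters $c(\omega)$ with
$$\omega=(\tau_1,1-\tau_1,\tau_2,1-\tau_2,\dots).$$
For distinct $c(\omega),c(\omega')\in\mathcal C$, each of the cases $(\omega_j,\omega_j')=(0,1)$ and $(1,0)$ occurs infinitely often.

By Lemma \ref{branch}, $f_{c(\omega)}$ has exactly one cycle $O_j(\omega)$ with $Q_j$ branches at each point.
In the variant, the component in the position of $V_j'$ is still a satellite of period $N_j$ and denominator $Q_j$, and $O_j(\omega)$ is the cycle of its parent.
So Proposition \ref{limbs} applies to this cycle.
By Lemmas \ref{branch} and \ref{invariance}, every point $x\in J_{c(\omega)}$ with $Q_j$ branches satisfies
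\begin{equation}\label{dichotomy}
\sigma(J_{c(\omega)},x)\le d_j^{\,j}\ \text{ if }\omega_j=0,\qquad
\sigma(J_{c(\omega)},x)\ge d_j\ \text{ if }\omega_j=1.
\end{equation}
Such points are dense in $J_{c(\omega)}$, since they include all iterated preimages of $O_j(\omega)$.

\medskip
{\bf Proof of (3).}
Let $c=c(\omega)$ and $c'=c(\omega')$ be distinct points of $\mathcal C$.
Suppose that $h$ maps a non-empty open set $O\subset J_c$ quasisymmetrically onto an open subset of $J_{c'}$.
We may assume that $O$ is connected.
For each $j$ with $\omega_j=0$ and $\omega_j'=1$, choose $x\in O$ with $Q_j$ branches.
Then $h(x)$ also has $Q_j$ branches.
Lemma \ref{invariance} and \eqref{dichotomy} give
$$d_j\le\sigma(J_{c'},h(x))\le C\,\sigma(J_c,x)^s\le C\,d_j^{\,sj},$$
where $C,s>0$ do not depend on $j$.
Since $d_j\le1/2$, this fails for large $j$.

\medskip
{\bf Proof of (4).}
Suppose that a conjugacy $h:J_c\to J_{c'}$ is H\"older with exponent $s>0$.
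Take $j$ with $\omega_j=1$ and $\omega_j'=0$.
Since $h$ preserves numbers of branches, it maps $O_j(\omega)$ onto $O_j(\omega')$.
Let $n$ be the period of these cycles, and let $\lambda,\lambda'$ be their multipliers.

Choose $x\in O_j(\omega)$ and a backward orbit $y_m\to x$ of $f_c^n$ in $J_c\setminus\{x\}$.
Then $h(y_m)$ is a backward orbit of $f_{c'}^n$ converging to $h(x)$.
By linearization,
$$|y_m-x|\asymp|\lambda|^{-m},\qquad|h(y_m)-h(x)|\asymp|\lambda'|^{-m}.$$
The H\"older inequality forces $\log|\lambda'|\ge s\log|\lambda|$.
By Proposition \ref{limbs}, this implies $d_j^{\,j}\ge sd_j$, which again fails for large $j$.
\end{proof}

Finally, we deduce the generic statement.

\begin{proof}[Proof of Theorem \ref{generic}]
For $j\ge1$, let $G_j$ be the set of $c\in\partial\M$ lying in the $1/k$-subwake of some component $W'$ such that
\begin{itemize}
\item $W'$ is a satellite with denominator at least $3$ and period $N\ge j$;
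\item the periods in the address of $W'$ include $j$ consecutive integers;
\item $k$ is odd and $k\ge k(N,\delta_N^{\,j})$.
\end{itemize}
Subwakes are open, so $G_j$ is open in $\partial\M$.

To see that it is dense, let $U$ be an open set meeting $\partial\M$.
As above, $U$ contains a limb with denominator at least $3$.
Lemma \ref{dyadic} gives a component $V$ in this limb whose address ends with $j$ consecutive integers.
Put $W'=V_{1/3}$.
For large odd $k$, the $1/k$-subwake of $W'$ meets $\partial\M$, and it does so only at points of $G_j\cap U$.
By Baire's theorem, $G=\bigcap_jG_j$ is a dense $G_\delta$ in $\partial\M$.

Let $c\in G$, and let $W_j'$, $N_j$ and $k_j$ witness $c\in G_j$.
By (A2), the address of $c$ begins with that of $W_j'$, followed by the angle $1/k_j$.
Hence it is ample.
Restrict $j$ to an infinite set along which $N_j$ increases strictly.
Replace each of these angles by $\frac{k_j-1}{2k_j}$, and let $c'$ realize the resulting variant.
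By Propositions \ref{realization} and \ref{conjugacy}, both parameters satisfy (1) of Theorem \ref{main}, and the maps are conjugate on their Julia sets.

Let $h:J_c\to J_{c'}$ be any conjugacy.
Let $x_j$ be a point of the cycle of the parent of $W_j'$.
Then $h(x_j)$ has the same period as $x_j$ and has at least three branches.
A period occurs at most once in an address.
So by Lemma \ref{branch}, $h(x_j)$ lies on the cycle of the corresponding parent in the address of $c'$.
Proposition \ref{limbs} gives
$$\sigma(J_c,x_j)\le\delta_{N_j}^{\,j},\qquad\sigma(J_{c'},h(x_j))\ge\delta_{N_j}.$$
Since $\delta_{N_j}\le1/2$ and $j$ is unbounded, Lemma \ref{invariance} shows that $h$ is not quasisymmetric.
The inverse of a quasisymmetric map is quasisymmetric, so there is no such conjugacy in the other direction either.
\end{proof}

\end{document}
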